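\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{center}
{\bf \Large Hidden Lagrangians and the characteristics\\[0.5ex] of gauge symmetries}
\end{center}
\begin{center}
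Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent
\textbf{\Large Abstract}\\[1ex]
Internal Lagrangians of an irreducible gauge theory are shown to be in bijection with its presymplectic structures if the characteristic set of the gauge generator has codimension at least three. The bound is optimal. In each dimension $n\geqslant 2$, an irreducible Lagrangian theory of codimension two is constructed that has a hidden Lagrangian, a non-extendable presymplectic structure, and a nontrivial conservation law with a vanishing characteristic. This answers questions of Druzhkov and Olver. For reducible theories, a sharp refinement of the $k$-line theorem is obtained, and the same three phenomena are found in BF theory.

\section{Introduction}

A variational principle leaves two traces in the intrinsic geometry of a differential equation. One is a presymplectic structure (see, e.g.,~\cite{VinKr, Khavk}). The other is an internal Lagrangian, a notion due to Druzhkov~\cite{Dr1}. The second determines the first. An internal Lagrangian with zero presymplectic structure is called hidden, and a presymplectic structure that comes from no internal Lagrangian is called non-extendable.

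Theorem~2 of~\cite{Dr1} assumes that a series of terms of the Vinogradov $\C$-spectral sequence vanishes. It then identifies hidden Lagrangians with $E_2^{3,\,n-2}$ and embeds classes of non-extendable presymplectic structures into $E_2^{4,\,n-2}$. Irreducible gauge theories satisfy the assumption. Whether either kind of object exists is left open there, and a physically significant system with a hidden Lagrangian is asked for. We know of no later examples.

The parallel problem for conservation laws is older. Olver~\cite{Olver} asked whether Euler--Lagrange equations can have a nontrivial conservation law whose characteristic vanishes on solutions. Druzhkov~\cite{Dr3} found such a law for the overdetermined system $u_t = 4u_x^3 + u_{xxx}$, $u_y = 0$, which is not a system of Euler--Lagrange equations. In the other direction, symmetries that vanish on solutions are known to give trivial currents in gauge theories subject to additional assumptions (see~\cite{BBH} and~\cite[Section~4.6]{Bar}).

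In this paper, we treat the three problems together. \textit{When does the passage from Lagrangians to presymplectic structures, or from conservation laws to cosymmetries, lose information?} For irreducible gauge theories, the decisive quantity is the codimension of the set of complex covectors at which the symbol of the gauge generator is not injective. If it is at least three, all the groups above vanish. If it is two, all three phenomena can occur, in any dimension $n\geqslant 2$.

The paper is organized as follows. Section~\ref{Def} fixes notation. In section~\ref{Obs} we describe the three groups without vanishing assumptions. Section~\ref{Irr} contains the vanishing theorem for irreducible theories. In section~\ref{Red} we refine the $k$-line theorem of~\cite{Verb} and obtain a criterion for theories of any reducibility. Section~\ref{Ex} is devoted to existence. There we construct the irreducible examples and show that BF theory has the three phenomena in dimensions $4$, $5$ and $6$, respectively. In section~\ref{Dis} we discuss the scope of the results.

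\section{Basic notations and definitions}\label{Def}

\subsection{Differential equations (see, e.g.,~\cite{VinKr, Dr1})}

Let $\pi\colon E\to M$ be a vector bundle, $\dim M = n\geqslant 2$, and let $\E\subset J^\infty(\pi)$ be the infinite prolongation of a system $F = 0$. \textit{We consider only regular systems.} By this we mean that each function vanishing on $\E$ has the form $\Delta(F)$ for an operator $\Delta$ in total derivatives, that the images $\E_r\subset J^r(\pi)$ of $\E$ are closed submanifolds, and that the maps $\E_{r+1}\to\E_r\to M$ are surjective submersions. As in~\cite{Dr1}, we assume that $H^i_{dR}(\E) = 0$ for $i>0$.

Denote by $\F$ the algebra of functions on $\E$, by $\Lambda^*$ the algebra of differential forms, by $\C^p\Lambda^*$ the $p$-th power of the Cartan ideal, and by $\Lambda^*_h = \Lambda^*/\C\Lambda^*$ the horizontal forms. The filtration by the ideals $\C^p\Lambda^*$ gives the $\C$-spectral sequence $(E_r^{p,\,q}, d_r^{\,p,\,q})$.

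Conservation laws are elements of $E_1^{0,\,n-1}$. Presymplectic structures are elements of $\ker d_1^{\,2,\,n-1}$. Internal Lagrangians are elements of
$$
\widetilde E_1^{\,0,\,n-1} = \frac{\{l\in\Lambda^n\colon\ dl\in\C^2\Lambda^{n+1}\}}{\C^2\Lambda^n + d\Lambda^{n-1}}\,,
$$
and $d$ induces a map $\tilde d_1\colon \widetilde E_1^{\,0,\,n-1}\to\ker d_1^{\,2,\,n-1}$. We study the groups
$$
\Hh_1 = \ker d_1^{\,0,\,n-1},\qquad \Hh_2 = \ker\tilde d_1\,,\qquad \Hh_3 = \ker d_1^{\,2,\,n-1}/\operatorname{im}\tilde d_1\,.
$$
They consist of conservation laws with trivial cosymmetries, hidden Lagrangians, and presymplectic structures modulo extendable ones.

\subsection{Compatibility complexes (see~\cite{Verb})}

For a module $P$ of sections of a vector bundle over $\E$, let $\C(P,\F)$ be the module of operators in total derivatives from $P$ to $\F$, and let $\widehat P = \Hom_\F(P,\Lambda^n_h)$. A $\C$-module is a left module over the ring $\C(\F,\F)$. Total derivatives act on a tensor product of $\C$-modules over $\F$ by the Leibniz rule. Denote by $\bar H^q(Q)$ the cohomology of the horizontal de Rham complex $Q\otimes\Lambda^*_h$ of a $\C$-module $Q$.

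The main example is $\V = \C\Lambda^1$. By regularity, $\V$ is a direct sum of $\F$-modules of sections of vector bundles. Hence it is projective over $\F$. The group $E_1^{p,\,q}$ is $\bar H^q$ of the $p$-th exterior power of $\V$, so \textit{it is a direct summand of $\bar H^q(\V^{\otimes p})$}.

Let $\Delta_0 = l_\E\colon P_0\to P_1$ be the linearization of $F$. A \textit{compatibility complex of length $m+1$} is a complex of operators in total derivatives
\begin{equation}\label{comp}
P_0\xrightarrow{\ \Delta_0\ }P_1\xrightarrow{\ \Delta_1\ }\ldots\xrightarrow{\ \Delta_{m-1}\ }P_m\longrightarrow 0
\end{equation}
for which the sequence of $\C$-modules
\begin{equation}\label{res}
0\to\C(P_m,\F)\to\ldots\to\C(P_1,\F)\to\C(P_0,\F)\to\V\to 0
\end{equation}
is exact. This is the dual form of formal exactness. Exactness at the last two terms follows from regularity. All the terms are projective over $\F$, so~\eqref{res} splits over $\F$.

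For any $\C$-module $Q$, the group $\bar H^q(\C(P,\F)\otimes Q)$ is $\widehat P\otimes Q$ for $q = n$ and zero otherwise. Therefore~\cite[Sections~2.2, 2.3]{Verb},
\begin{equation}\label{verb}
\bar H^q(\V\otimes Q)\cong H_{n-q}\big(\widehat P_m\otimes Q\to\ldots\to\widehat P_0\otimes Q\big),
\end{equation}
where the differentials are the adjoint operators $\Delta_i^*$ acting on $Q$-valued sections. In particular, $E_1^{p,\,q} = 0$ for $p\geqslant 1$, $q<n-m$. This is the $k$-line theorem, with $k = m+1$.

We call $\E$ \textit{irreducible} if it has a compatibility complex with $m = 2$, and we call $R = \Delta_1^*\colon\widehat P_2\to\widehat P_1$ its \textit{gauge generator}. For Euler--Lagrange equations, $R$ is the operator of gauge transformations given by Noether's second theorem.

\section{Obstruction groups}\label{Obs}

Put $H^s_p = H^s(\C^p\Lambda^*)$. The inclusion $\C^{p+1}\Lambda^*\subset\C^p\Lambda^*$ gives the exact sequence
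\begin{equation}\label{les}
E_1^{p,\,n-2}\xrightarrow{\ \partial\ }H^{n+p-1}_{p+1}\to H^{n+p-1}_p\to E_1^{p,\,n-1}\xrightarrow{\ \partial\ }H^{n+p}_{p+1}\to H^{n+p}_p\,.
\end{equation}
Such sequences were used in~\cite[Section~4]{Dr2}. Set $\mathcal O_p = H^{n+p-1}_{p+1}/\partial E_1^{p,\,n-2}$.

\begin{proposition}\label{obs}
For any system $\E$,
$$
\Hh_1\cong\mathcal O_1\,,\qquad \Hh_2\cong\mathcal O_2\,,\qquad \Hh_3\cong\ker\big(\mathcal O_3\to H_2^{n+2}\big).
$$
In particular, $\Hh_p = 0$ if $E_1^{i,\,q} = 0$ for all $i\geqslant p+1$, $q\leqslant n-2$.
\end{proposition}

\begin{proof}
By~\eqref{les}, $\mathcal O_p$ is the kernel of $H_p^{n+p-1}\to E_1^{p,\,n-1}$. Since the de Rham cohomology is trivial, $d$ gives isomorphisms $E_1^{0,\,n-1}\cong H_1^n$ and $\widetilde E_1^{\,0,\,n-1}\cong H_2^{n+1}$. They turn this map into $d_1$ for $p = 1$ and into $\tilde d_1$ for $p = 2$. This proves the first two formulas.

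Now take $p = 2$ in~\eqref{les}. The map $\partial$ identifies $E_1^{2,\,n-1}/\operatorname{im}\tilde d_1$ with the kernel of $H_3^{n+2}\to H_2^{n+2}$. Besides, $d_1\omega$ is the image of $\partial\omega$ in $E_1^{3,\,n-1}$, so $d_1\omega = 0$ iff $\partial\omega\in\mathcal O_3$. This proves the third formula.

Finally, $H^{n+p-1}_{p+1}$ has a finite filtration whose quotients are subquotients of the groups $E_1^{i,\,n+p-1-i}$ with $i\geqslant p+1$.
\end{proof}

\begin{remark}
If $\E$ is irreducible, the $k$-line theorem gives $H_{p+1}^{n+p-1} = \ker d_1^{\,p+1,\,n-2}$. Then $\mathcal O_p = E_2^{p+1,\,n-2}$, and we recover Corollary~1 of~\cite{Dr1}.
\end{remark}

\section{Irreducible gauge theories}\label{Irr}

\begin{definition}
A gauge generator $R$ has \textit{characteristic codimension at least $c$} at a point $\rho\in\E$ if, for some operator $\nabla$ in total derivatives, the principal symbol of $\nabla\circ R$ at $\rho$ is injective for all $\xi\in\mathbb C^n$ outside an algebraic set of codimension at least $c$.
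\end{definition}

One can often take $\nabla = \mathrm{id}$. If the equation $R(\epsilon) = 0$ is of finite type, one can take $c = n$.

Let $\mathsf F = \R[[y^1,\ldots,y^n]]$, and let $\mathsf D$ be the ring of differential operators with coefficients in $\mathsf F$, filtered by order. The ring $\gr\mathsf D = \mathsf F[\xi_1,\ldots,\xi_n]$ is Noetherian, and hence so is $\mathsf D$. We use the following fact~\cite[Appendix~D]{HTT}. If $K$ is a $\mathsf D$-module with a good filtration, then $\Ext^i_{\mathsf D}(K,\mathsf D)$ has a good filtration whose graded module is a subquotient of $\Ext^i_{\gr\mathsf D}(\gr K,\gr\mathsf D)$.

\begin{lemma}\label{formal}
Let $\mathsf R$ be a matrix over $\mathsf D$ with $r$ columns and of order at most $s$. Assume that its symbol of order $s$ at $y = 0$ is injective outside an algebraic subset of $\mathbb C^n$ of codimension at least three. If a $\mathsf D$-module $N$ has a free resolution $0\to N_2\to N_1\to N_0\to N\to 0$, then the equation $\mathsf R\epsilon = 0$ has no nonzero solutions $\epsilon\in N^r$.
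\end{lemma}

\begin{proof}
Let $K$ be the quotient of $\mathsf D^r$ by the rows of $\mathsf R$, with the induced filtration. The solutions form the space $\Hom_{\mathsf D}(K,N)$. The module $\gr K$ is annihilated by the ideal $J\subset\mathsf F[\xi]$ of $r\times r$ minors of the symbol. This ideal is homogeneous in $\xi$. If its reduction modulo $y$ is the unit ideal, then so is $J$, and $K = 0$.

Otherwise, the reduction has height at least three. Thus $J$ contains homogeneous elements $f_1, f_2, f_3$ whose reductions form a regular sequence in $\R[\xi]$. In each degree, the Koszul complex of $f_1,f_2,f_3$ is a finite complex of free $\mathsf F$-modules of finite rank, and its reduction modulo $y$ has no higher homology. By Nakayama's lemma, the complex itself has none. So $J$ has grade at least three, and $\Ext^i_{\gr\mathsf D}(\gr K,\gr\mathsf D) = 0$ for $i\leqslant 2$. Hence $\Ext^i_{\mathsf D}(K,\mathsf D) = 0$ for $i\leqslant 2$.

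Since $K$ is finitely generated over a Noetherian ring, $\Ext^i_{\mathsf D}(K,N_j) = 0$ for $i\leqslant 2$ and all $j$. The long exact sequences now give $\Ext^1_{\mathsf D}(K,N_1/N_2) = 0$, and then $\Hom_{\mathsf D}(K,N) = 0$.
\end{proof}

\begin{theorem}\label{irr}
Let $\E$ be an irreducible system whose gauge generator has characteristic codimension at least three at the points of a dense subset of $\E$. Then\\
1) $E_1^{p,\,q} = 0$ for all $p\geqslant 2$, $q\leqslant n-2$;\\
2) $\tilde d_1$ is an isomorphism from internal Lagrangians onto presymplectic structures;\\
3) a conservation law with a trivial cosymmetry is trivial.
\end{theorem}

\begin{proof}
By Proposition~\ref{obs}, it suffices to prove 1). Put $Q = \V^{\otimes(p-1)}$. According to~\eqref{verb}, $\bar H^q(\V\otimes Q) = 0$ for $q\leqslant n-3$, while
$$
\bar H^{n-2}(\V\otimes Q) = \ker\big(R\colon\widehat P_2\otimes Q\to\widehat P_1\otimes Q\big).
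$$
Let $\epsilon$ belong to this kernel, and let $\rho$ be a point of the dense subset.

The point $\rho$ is a formal solution. Substituting it into functions, we get a homomorphism $\F\to\mathsf F$ that turns total derivatives into the derivatives $\partial_{y^i}$. Thus each $\C$-module $Q'$ gives a $\mathsf D$-module $Q'_\rho = \mathsf F\otimes_\F Q'$. Since~\eqref{res} splits over $\F$, it gives a free resolution
$$
0\to\mathsf D^{r_2}\to\mathsf D^{r_1}\to\mathsf D^{r_0}\to\V_\rho\to 0.
$$

Here we use $p\geqslant 2$. We have $Q_\rho = \V_\rho\otimes_{\mathsf F}N'$, where $N' = (\V^{\otimes(p-2)})_\rho$. The module $N'$ is projective over the local ring $\mathsf F$, hence free, with some basis $e_j$. The elements $1\otimes e_j$ form a basis of $\mathsf D\otimes_{\mathsf F}N'$ over $\mathsf D$, because $\partial^\alpha(1\otimes e_j) = \partial^\alpha\otimes e_j$ modulo terms of lower order in the first factor. Tensoring the resolution with $N'$, we see that $Q_\rho$ satisfies the assumption of Lemma~\ref{formal}.

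Apply the lemma to the expansion of $\nabla\circ R$ along $\rho$. It shows that the image of $\epsilon$ in $(Q_\rho)^{r_2}$ is zero. In particular, $\epsilon$ vanishes at $\rho$. Embed the projective module $\widehat P_2\otimes Q$ into a free one as a direct summand. The components of $\epsilon$ are smooth functions vanishing on a dense set, so $\epsilon = 0$.
\end{proof}

\section{A refinement of the $k$-line theorem}\label{Red}

Let us turn to complexes~\eqref{comp} of any length. Suppose each $P_i$ is a finite direct sum of modules $P_{i,w}$ with integer weights $w$, and the component $P_{i,w}\to P_{i+1,w'}$ of $\Delta_i$ has order at most $w'-w$. Filter $\C(P_i,\F)$ by the sum of order and weight. At a point $\rho\in\E$, the associated graded complex is a complex of graded free modules over $S = \R[\xi_1,\ldots,\xi_n]$,
\begin{equation}\label{symb}
0\to G_m\to\ldots\to G_1\to G_0\,.
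\end{equation}
Its maps are the transposed symbols of the $\Delta_i$.

\begin{definition}
Let $2\leqslant m\leqslant c\leqslant n$. A system is of \textit{type $(m,c)$} if it has a compatibility complex with weights such that, at each point,\\
1) the complex~\eqref{symb} is exact at $G_1,\ldots,G_m$;\\
2) its value at $\xi\in\mathbb C^n$ is exact at $G_2,\ldots,G_m$ for all $\xi$ outside an algebraic cone of codimension at least $c$.
\end{definition}

Condition 1) says that~\eqref{symb} is a free resolution of $W = \operatorname{coker}(G_1\to G_0)$. Below, graded $S$-modules are bounded from below. The projective dimension $\pd N$ of such a module is the largest $i$ with $\Tor^S_i(\R,N)\neq 0$. We let $\xi_i$ act on $W\otimes_\R N$ as $\xi_i\otimes 1+1\otimes\xi_i$. The next lemma is a variant of the acyclicity lemma of Peskine and Szpiro (see, e.g.,~\cite{BH}).

\begin{lemma}\label{alg}
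Assume that~\eqref{symb} satisfies 1) and 2). If $N$ is a graded $S$-module with $\pd N\leqslant t$, then $\pd(W\otimes_\R N)\leqslant\max\{1,\ t+m-c\}$.
\end{lemma}

\begin{proof}
Let $N^-$ be $N$ with the action of each $\xi_i$ multiplied by $-1$. The complex $G_*\otimes_\R N$ is a free resolution of $W\otimes_\R N$, and $\R\otimes_S(G_*\otimes_\R N) = G_*\otimes_SN^-$. Hence
$$
T_i := \Tor_i^S(\R,W\otimes_\R N) = H_i(G_*\otimes_SN^-) = \Tor_i^S(W,N^-).
$$
Let $i$ be the largest index with $T_i\neq 0$, and assume that $i\geqslant 2$.

Let $J\subset S$ be the ideal of the set where the exactness in 2) fails. The localization of $W$ at a maximal ideal not containing $J$ has projective dimension at most one. So $T_i[1/f] = 0$ for each $f\in J$. In particular, $J\neq S$. As $J$ has height at least $c$, it contains a regular sequence $f_1,\ldots,f_c$. Each element of $T_i$ is annihilated by powers of the $f_j$. Thus some nonzero element is annihilated by all the $f_j$.

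Let $K_*$ be the Koszul complex of $f_1,\ldots,f_c$. By the maximality of $i$,
$$
H_{i+c}(K_*\otimes_SG_*\otimes_SN^-) = H_c(K_*\otimes_ST_i)\neq 0.
$$
On the other hand, $H_j(K_*\otimes_SN^-) = \Tor_j^S(S/(f_1,\ldots,f_c),N^-) = 0$ for $j>t$. So the triple product has no homology in degrees above $t+m$. Hence $i+c\leqslant t+m$.
\end{proof}

\begin{theorem}\label{red}
Let $\E$ be a system of type $(m,c)$. Then\\
1) $E_1^{p,\,q} = 0$ for $p\geqslant 1$ and $q<n-t_p$, where
$$
t_p = \max\{1,\ m-(p-1)(c-m)\};
$$
2) for $p = 1,2,3$, the inequality $p\,(c-m)\geqslant m-1$ implies $\Hh_p = 0$.
\end{theorem}

\begin{proof}
1) We use a filtration by order, as in~\cite{Verb}. Put $\mathcal G_i = \C(P_i,\F)$. Since~\eqref{res} splits over $\F$, the complex $\mathcal G_*^{\otimes p}$ is a resolution of $\V^{\otimes p}$. Thus $\bar H^*(\V^{\otimes p})$ is the cohomology of the total complex of $\mathcal G_*^{\otimes p}\otimes\Lambda^*_h$. Filter this complex by the sum of the filtration degrees of the $p$ factors minus the horizontal degree. The differential preserves the filtration, which is exhaustive and bounded from below.

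Each graded piece is a finite complex of vector bundles of finite rank with $\F$-linear differentials. At a point $\rho$, the sum of the pieces is the Koszul cochain complex of $\xi_1,\ldots,\xi_n$ with coefficients in $G_*^{\otimes p}$, where tensor products are taken over $\R$. Its cohomology in degree $q$ is $\Tor^S_{n-q}(\R,W^{\otimes p})$. By Lemma~\ref{alg} and induction, $\pd W^{\otimes p}\leqslant t_p$. So for $q<n-t_p$ each piece is exact in degree $q$ at every point.

It is then exact in degree $q$ on sections. Indeed, choose bundle metrics. The Laplacian $\delta\delta^*+\delta^*\delta$ of the differential $\delta$ is invertible in this degree, and a cocycle $a$ equals $\delta\delta^*(\delta\delta^*+\delta^*\delta)^{-1}a$. Induction on the filtration gives $\bar H^q(\V^{\otimes p}) = 0$.

2) The inequality means that $t_i = 1$ for all $i\geqslant p+1$. It remains to apply Proposition~\ref{obs}.
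\end{proof}

\begin{corollary}\label{lor}
Let $n\geqslant 3$, and let $\E$ be an irreducible system for which~\eqref{symb} is exact at $G_1$, $G_2$ at each point. Assume that, at each point, the set of complex covectors where the (weighted) symbol of $R$ is not injective is invariant under the connected orthogonal group of some pseudo-Riemannian metric. Then $\Hh_1 = \Hh_2 = \Hh_3 = 0$.
\end{corollary}

\begin{proof}
Up to signs, the symbol of $R$ is the map $G_2\to G_1$. So the set in question is the support of $\Ext^2_S(W,S)$, which has codimension at least two. It is a cone invariant under $SO(n,\mathbb C)$. The only invariant algebraic cones not contained in $\{0\}$ are the null cone and $\mathbb C^n$. Hence $\E$ is of type $(2,n)$, and Theorem~\ref{red} applies.
\end{proof}

\section{Existence of hidden Lagrangians}\label{Ex}

\subsection{Two lemmas}

Nontrivial classes will be detected by their periods. For $p = 2$, the maps in the next lemma are close to the almost Cartan embeddings of~\cite{Dr2}.

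\begin{lemma}\label{per}
Let $p\in\{1,2,3\}$ and $s = n+p-2$. Let $\beta\in\Lambda^s$ be a form with $d\beta\in\C^{p+1}\Lambda^{s+1}$; if $p = 3$, assume also that $\beta\in\C^2\Lambda^s$. Suppose $Z$ is an oriented $s$-manifold without boundary, fibred over a manifold of dimension $p-1$. Suppose $f_0,f_1\colon Z\to\E$ are smooth maps that coincide outside a compact set, the pullbacks of Cartan forms vanish on the fibres, and
$$
\int_Z(f_1^*\beta-f_0^*\beta)\neq 0.
$$
Then $\beta$ represents a nonzero element of $\Hh_p$.
\end{lemma}

\begin{proof}
The conditions on $\beta$ show that it represents an element of $\Hh_p$. In each of the three cases, the vanishing of this element implies $\beta\in\C^p\Lambda^s+d\Lambda^{s-1}$. The forms $f_j^*(\C\Lambda^1)$ take values in the conormal bundle of the fibres, which has rank $p-1$. So $f_j^*(\C^p\Lambda^s) = 0$, and Stokes' theorem shows that the integral would vanish.
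\end{proof}

Now let $M = \R^n$, $2\leqslant e\leqslant n$, and $\bar d = \sum_{i\leqslant e}dx^i\wedge D_{x^i}$. Let the unknowns $u^a$ be forms of degrees $k_a<e$ in $dx^1,\ldots,dx^e$, whose coefficients depend on all $n$ variables. Consider a system
\begin{equation}\label{sys}
F^a = \bar du^a+\Psi^a(u) = 0,
\end{equation}
where the components of $\Psi^a$ are polynomials in the components of $u$.

\begin{lemma}\label{reg}
Assume that the components of $\bar dF^a$ are linear combinations of the components of $F$, with coefficients polynomial in $u$. Then $\E$ is regular, and each $\E_r$ is diffeomorphic to a Euclidean space.

Assume also that $l_\E$ extends to a complex of operators of the form $\bar d+(\text{terms of order zero})$, where $P_i$ consists of tuples of forms of degrees $k_a+i$. If $m = e-\min k_a\geqslant 2$, then $\E$ is of type $(m,e)$.
\end{lemma}

\begin{proof}
The components of $D_\alpha F$ with $|\alpha| = r-1$ are linear in the derivatives of order $r$, with constant coefficients, up to polynomials in lower derivatives. By the polynomial Poincar\'e lemma, all linear relations among these leading parts come from derivatives of the identity $\bar d\,\bar du = 0$. The corresponding combinations of the $D_\alpha F$ are derivatives of $\bar dF$. By assumption, they lie in the ideal generated by the $D_\gamma F$ with $|\gamma|<r-1$.

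For each $r$, choose components whose leading parts form a basis of the span of all the leading parts. Complete them by jet coordinates of order $r$. This is a triangular change of variables. It gives compatible global coordinates on the spaces $J^r(\pi)$, in which the prolonged equations say precisely that the chosen components vanish. The first assertion follows.

For the second, give $P_i$ weight $i$. Then~\eqref{symb} is a direct sum of truncated Koszul complexes of $\xi_1,\ldots,\xi_e$. It satisfies condition 1), and it satisfies condition 2) outside $\xi_1 = \ldots = \xi_e = 0$. Exactness of~\eqref{res} follows from 1) by induction on the filtration.
\end{proof}

\begin{remark}\label{sharp}
The bound in Theorem~\ref{red}, 1) is attained whenever $t = m-(p-1)(c-m)\geqslant 1$. Take $e = c$, $k = c-m$, and the equations $\bar du^j = 0$ for $k$-forms $u^1,\ldots,u^p$. This system is of type $(m,c)$. Let $\vartheta^j$ be obtained from $u^j$ by replacing its coefficients with their Cartan forms. Then
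$$
\omega = \vartheta^1\wedge\ldots\wedge\vartheta^p\wedge dx^{c+1}\wedge\ldots\wedge dx^n
$$
represents an element of $E_1^{p,\,n-t}$. Since $pk = c-t<c$, the product $Y = (S^k)^p$ embeds in $\R^c$ (for $k = 0$, let $Y$ be a point). Pull the volume forms of the factors back to a tubular neighbourhood of $Y$, and multiply them by a nonnegative bump function of $x^{c+1},\ldots,x^n$. We get $p$ solutions of the linearized system, the $j$-th having only the component $u^j$. The value of $\omega$ on them, along $u = 0$, has a nonzero integral over $Y\times\R^{n-c}$. For a $d_0$-exact form this integral would vanish.
\end{remark}

\subsection{Irreducible theories}

\begin{theorem}\label{exirr}
For each $n\geqslant 2$, there is a polynomial first-order Lagrangian on $\R^n$ whose Euler--Lagrange equations are regular, have trivial de Rham cohomology, are irreducible of type $(2,2)$, and admit\\
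1) a nontrivial conservation law with a characteristic that vanishes on $\E$;\\
2) a nonzero hidden Lagrangian;\\
3) a non-extendable presymplectic structure.
\end{theorem}

\begin{proof}
Fix $p\in\{1,2,3\}$ and put $s = n+p-2$. We first construct a theory with $\Hh_p\neq 0$.

\textit{The target.} On $\R^{s+2}$, with coordinates $X = (y^1,\ldots,y^{s+1},w)$, put
\begin{align*}
&h = 1-\big((y^1)^2+(y^2)^2-2\big)^2-(y^3)^2-\ldots-(y^{s+1})^2,\\
&v = y^1\partial_{y^2}-y^2\partial_{y^1}+h\,\partial_w\,,\qquad \Omega = i_v(dw\wedge dy^1\wedge\ldots\wedge dy^{s+1}).
\end{align*}
We have $i_v\Omega = 0$. Since $v$ is divergence-free, $\Omega = d\beta$ for a polynomial $s$-form $\beta$. The set $\Sigma = \{w = 0,\ h\geqslant 0\}$ is diffeomorphic to $S^1\times D^s$, and
\begin{equation}\label{flux}
\int_{\partial\Sigma}\beta = \int_\Sigma h\,dy^1\wedge\ldots\wedge dy^{s+1}\neq 0.
\end{equation}
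Its boundary is parametrized by $\Phi\colon S^1\times S^{s-1}\to\partial\Sigma$,
$$
\Phi(\phi,\zeta) = \big(\sqrt{2+\zeta^1}\cos\phi,\ \sqrt{2+\zeta^1}\sin\phi,\ \zeta^2,\ldots,\zeta^s,\ 0\big).
$$
As $h = 0$ on $\partial\Sigma$, we have $\partial_\phi\Phi = v\circ\Phi$.

\textit{The equations.} Take $e = 2$. The unknowns are functions $X^i$, $B$ and $1$-forms $A$, $\eta_i$ in $dx^1,dx^2$. The Lagrangian is
\begin{equation}\label{psm}
L = \big(\eta_i\wedge(\bar dX^i-v^i(X)A)+B\,\bar dA\big)\wedge dx^3\wedge\ldots\wedge dx^n.
\end{equation}
For $n = 2$ this is the Poisson sigma model~\cite{SS} of the bivector $v\wedge\partial_B$, up to signs. The Euler--Lagrange expressions are, up to signs,
\begin{align*}
&F^i = \bar dX^i-v^iA, && F_A = \bar dA,\\
&H = \bar dB+v^i\eta_i\,, && H_i = \bar d\eta_i-\partial_iv^j\,\eta_j\wedge A.
\end{align*}
They satisfy the identities
$$
\bar dF^i = -\partial_jv^i\,F^j\wedge A-v^iF_A\,,\qquad \bar dH = \partial_jv^i\,F^j\wedge\eta_i+v^iH_i\,.
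$$
Linearizing these on $\E$, we get an operator $\Delta_1$ of the form required in Lemma~\ref{reg}, with $\Delta_1\circ l_\E = 0$. So $\E$ is regular, has trivial de Rham cohomology, and is of type $(2,2)$.

\textit{The form.} Regard $\beta$ as a form on $\E$. On $\E$ we have
$$
dX = \theta+vA+\sum_{a\geqslant 3}X_{x^a}\,dx^a,
$$
where the components of $\theta$ are Cartan forms. Substitute this into $\beta$. Each nonzero term contains at most one factor $vA$ and at most $n-2$ factors $dx^a$ with $a\geqslant 3$. Hence $\beta\in\C^{p-1}\Lambda^s$. In $\Omega$ the factor $vA$ does not occur at all, because $i_v\Omega = 0$. Hence $d\beta\in\C^{p+1}\Lambda^{s+1}$.

\textit{The period.} Write $z = (x^3,\ldots,x^n)$, and let $\tau\in\R^{p-1}$ be a parameter, so that $(z,\tau)\in\R^{s-1}$. Let $g_0\colon\R^{s-1}\to S^{s-1}$ be constant. Let $g_1$ be a smooth map of degree one that equals $g_0$ outside a compact set. (For $s = 1$, take $g_0 = -1$, $g_1 = 1$.) Denote by $\phi$ the polar angle in the $(x^1,x^2)$-plane. For each $\tau$, the formulas
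$$
X = \Phi(\phi,g_j(z,\tau)),\qquad A = d\phi,\qquad B = 0,\qquad \eta_i = 0
$$
define a solution on $(\R^2\setminus 0)\times\R^{n-2}$. Let $Z = S^1\times\R^{n-2}\times\R^{p-1}$, and let $f_j(\phi,z,\tau)$ be the jet of this solution at $(\cos\phi,\sin\phi,z)$. Cartan forms vanish on the fibres $\tau = \mathrm{const}$, and
$$
\int_Z(f_1^*\beta-f_0^*\beta) = \pm\int_{\partial\Sigma}\beta\neq 0
$$
by~\eqref{flux}. Lemma~\ref{per} shows that $\beta$ represents a nonzero element of $\Hh_p$.

\textit{The characteristic.} Let $p = 1$, and write $F^i = F^i_1\,dx^1+F^i_2\,dx^2$. Since $i_v\Omega = 0$, the horizontal part $[\beta]_h$ of $\beta$ satisfies on $J^\infty(\pi)$ the identity
$$
d_h[\beta]_h = \Omega(F_1,F_2,X_{x^3},\ldots,X_{x^n})\,dx^1\wedge\ldots\wedge dx^n.
$$
The right-hand side is quadratic in the equations. So the coefficients of the $F_1^i$ form a characteristic that vanishes on $\E$.

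Finally, add the Lagrangians~\eqref{psm} for $p = 1,2,3$, written in three separate sets of unknowns. Lemma~\ref{reg} applies to the sum. Each period argument still works if the other two sets of unknowns are fixed at the zero solution.
\end{proof}

\textit{Thus the number three in Theorem~\ref{irr} cannot be lowered in any dimension, even for Lagrangian systems.} An extra independent variable without dynamics also plays a role in~\cite{Dr3}, where the construction is different.

\subsection{BF theory}

Let $n\geqslant 3$. The unknowns of BF theory on $\R^n$ are a $1$-form $A$ and an $(n-2)$-form $B$ with values in $\mathfrak{su}(N)$. Its Lagrangian and equations are
$$
L = \tr(B\wedge F_A),\qquad F_A = d_hA+A\wedge A = 0,\qquad d_AB = 0,
$$
where $d_A = d_h+[A,\cdot\,]$. The Bianchi identities $d_AF_A = 0$ and $d_Ad_AB = [F_A,B]$ give the first assumption of Lemma~\ref{reg}, with $e = n$. The operators
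$$
(a,b)\mapsto\big(d_Aa,\ d_Ab-(-1)^{\deg a}[a,B]\big)
$$
form a complex on $\E$ that extends $l_\E$. So $\E$ is regular, has trivial de Rham cohomology, and is of type $(n-1,n)$.

Regard $A$ as a $1$-form on $\E$, and put $\mathbf F = dA+A\wedge A$, with the full de Rham differential. The horizontal part of $\mathbf F$ is $F_A = 0$, so $\mathbf F$ is a Cartan form. The Chern--Simons forms~\cite{CS} therefore satisfy
$$
d\,\mathrm{cs}_{2k-1}(A) = \tr\mathbf F^k\in\C^k\Lambda^{2k}.
$$
We multiply them by $\sqrt{-1}$ when necessary to make them real. For $A = g^{-1}dg$, the form $\mathrm{cs}_{2k-1}(A)$ is a nonzero multiple of $\tr(g^{-1}dg)^{2k-1}$. By Bott's theorem, for $N\geqslant k\geqslant 2$ there is a smooth map $g_k\colon\R^{2k-1}\to SU(N)$, equal to $1$ outside a compact set, for which this form has a nonzero integral.

These forms, and their rigidity under deformations, are classical in the theory of secondary characteristic classes. Tsujishita~\cite{Tsuj} placed that theory within the $\C$-spectral sequence. We apply them to the groups $\Hh_p$.

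\begin{theorem}\label{bf}
For $\mathfrak{su}(N)$ BF theory,\\
1) if $n = 4$ and $N\geqslant 2$, then $\mathrm{cs}_3$ is a nontrivial conservation law with a characteristic that vanishes on $\E$;\\
2) if $n = 2k-1\geqslant 5$ and $N\geqslant k$, then $\mathrm{cs}_{2k-1}$ is a nonzero hidden Lagrangian;\\
3) if $n = 6$ and $N\geqslant 2$, then $\mathrm{cs}_3\wedge\tr\mathbf F^2$ is a non-extendable presymplectic structure.
\end{theorem}

\begin{proof}
All solutions below have $B = 0$.

1) Apply Lemma~\ref{per} with $Z = \R^3\times\{0\}$. Let $f_0$ and $f_1$ be the jets along $Z$ of the solutions $A = 0$ and $A = g_2^{-1}dg_2$, the latter independent of $x^4$. On $J^\infty(\pi)$ we have $d_h[\mathrm{cs}_3]_h = \tr(F_A\wedge F_A)$. So the characteristic is $\delta A = 0$, $\delta B = F_A$.

2) Here $d\,\mathrm{cs}_{2k-1}\in\C^3\Lambda^{n+1}$. Take $Z = \R^n$, and let $f_0$, $f_1$ be the jets of $A = 0$ and $A = g_k^{-1}dg_k$. The pullbacks of Cartan forms vanish identically, so Lemma~\ref{per} applies with any projection $Z\to\R$.

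3) The form $\beta = \mathrm{cs}_3\wedge\tr\mathbf F^2$ belongs to $\C^2\Lambda^7$, and $d\beta = (\tr\mathbf F^2)^2\in\C^4\Lambda^8$. We construct a period using $\mathfrak{su}(2)\subset\mathfrak{su}(N)$.

On the torus $T^4$ with coordinates $a^1,a^2,b^1,b^2\in\R/\mathbb Z$, take a $U(1)$-connection with curvature $2\pi i\,(db^1\wedge da^1+db^2\wedge da^2)$. Extend the structure group to $SU(2)$ by $\lambda\mapsto\operatorname{diag}(\lambda,\bar\lambda)$. Let $Z\to T^4$ be the resulting principal bundle, and let $A_0$ be its connection form, an $\mathfrak{su}(2)$-valued $1$-form on $Z$. The form $\tr\mathbf F_0^2$ is the pullback of a volume form on $T^4$, while $\mathrm{cs}_3(A_0)$ restricts to a volume form on each $SU(2)$-orbit. Hence $\int_Z\beta(A_0)\neq 0$.

Consider the projection $(b^1,b^2)\colon Z\to T^2$, with five-dimensional fibres $Z_b$. The connection $A_0$ is flat on each $Z_b$. The tangent bundle along the fibres is trivialized by the horizontal lifts of $\partial_{a^1}$, $\partial_{a^2}$ and the three fundamental vector fields. We use the fibred Smale--Hirsch theorem (see, e.g.,~\cite{EM}): if the fibres of a bundle have dimension less than $n$ and the tangent bundle along them admits a fibrewise linear monomorphism to $\R^n$, then some smooth map of the total space to $\R^n$ immerses every fibre. Let $\psi\colon Z\to\R^6$ be such a map. Let $\nu$ be the unit normal to the immersed fibres, which are oriented.

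The map $(z,t)\mapsto\psi(z)+t\nu(z)$ from $Z_b\times\R$ to $\R^6$ is a local diffeomorphism near $t = 0$. It carries the pullback of $A_0|_{Z_b}$ to a germ of a flat connection at each point $\psi(z)$. Let $f_1(z)\in\E$ be the jet of this germ. Then $f_1$ is smooth, the pullbacks of Cartan forms vanish on each $Z_b$, and $A_1 = f_1^*A$ coincides with $A_0$ on each $Z_b$.

The connection $(1-t)A_0+tA_1$ on $Z\times[0,1]$ is flat on each $Z_b\times[0,1]$. Its curvature $\mathbf F$ thus lies in the ideal generated by $db^1$, $db^2$, and $(\tr\mathbf F^2)^2 = 0$. By Stokes' theorem,
$$
\int_Zf_1^*\beta = \int_Z\beta(A_1) = \int_Z\beta(A_0)\neq 0.
$$
As $Z$ is compact, Lemma~\ref{per} applies with a constant map $f_0$.
\end{proof}

A system of type $(n-1,n)$ has $\Hh_p = 0$ for $n\leqslant p+2$, by Theorem~\ref{red}. Thus we obtain

\begin{corollary}
For $p = 1,2,3$, the least dimension $n$ in which a system of type $(m,n)$ with $m<n$ can have $\Hh_p\neq 0$ is $p+3$.
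\end{corollary}

\begin{remark}
For $n = 7$ and $N\geqslant 4$, the hidden Lagrangian $\mathrm{cs}_7$ has its differential in $\C^4\Lambda^8$. So it is sent to zero by the map $\Hh_2\to E_2^{3,\,n-2}$ induced by $d$. This map is the isomorphism in Theorem~2 of~\cite{Dr1}. Hence the vanishing assumption of that theorem cannot simply be omitted.
\end{remark}

\section{Discussion}\label{Dis}

The codimension condition in Theorem~\ref{irr} involves only the gauge transformations. The Yang--Mills symbol $\epsilon\mapsto\xi\otimes\epsilon$ is injective for all complex $\xi\neq 0$. So for $n\geqslant 3$, internal Lagrangians and presymplectic structures carry the same information in every regular irreducible theory with these gauge transformations, whatever the matter fields and the order of the Lagrangian. The symbol $\epsilon\mapsto\xi\odot\epsilon$ of diffeomorphisms acting on a metric is injective as well. The vanishing of the terms $E_1^{p,\,q}$ in Theorems~\ref{irr} and~\ref{red} is proved without the assumption on de Rham cohomology, and the proofs remain valid on an open subbundle of $E$. Thus the same conclusion holds for regular irreducible metric theories, up to de Rham classes.

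In general, the two notions differ. The five-dimensional $\mathfrak{su}(3)$ BF equations are a physically significant system of the kind asked for in~\cite{Dr1}. Adding different multiples of $\mathrm{cs}_5$ to their internal Lagrangian gives different internal Lagrangians with one and the same presymplectic structure. Likewise, in dimension four, the variational symmetry $\delta B = F_A$ vanishes on all solutions, yet its Noether current is nontrivial. For $n\geqslant 3$, the irreducible examples~\eqref{psm} contain no derivatives along $n-2$ of the variables. Theorem~\ref{irr} shows that some degeneracy of the gauge generator is unavoidable there.

One question remains open for reducible theories. By Remark~\ref{sharp}, the bound of Theorem~\ref{red} on the first page is optimal. The resulting inequality $p\,(c-m)\geqslant m-1$ for $\Hh_p = 0$ is optimal for $m = 2$, by Theorem~\ref{exirr}, and for $c = m+1$, by Theorem~\ref{bf}. We do not know the optimal inequality for $c-m\geqslant 2$.

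\end{document}
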